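\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dec}{\mathrm{dec}}

\begin{document}
\title{The Undecidability of the Avoidance Problem for Steiner Triple Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite set of configurations is avoidable if, for every sufficiently large admissible order, some Steiner triple system of that order contains none of them. It is unavoidable if every sufficiently large Steiner triple system contains one of them. We show that both properties are undecidable, even under the promise that one of the two holds. Hence the avoidance problem for finite sets of configurations has no effective solution. The proof stores computations of a Turing machine in the signs of a signed Bose construction, in such a way that any large enough constant number of points generates a place where the signs can be read.
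\end{abstract}

\section{Introduction}

A Steiner triple system is a collection of triples of points that covers each pair of points exactly once. Kirkman \cite{kirkman} showed that such a system on $v$ points exists if and only if $v\equiv1,3\pmod 6$. The \emph{avoidance problem} asks for which forbidden configurations these systems continue to exist when $v$ is large (see \cite[Ch.~13]{colbournrosa} and \cite{grannellgriggs}). It has mostly been studied one configuration at a time. Configurations with four triples were analyzed by Grannell, Griggs and Mendelsohn \cite{ggm}. The case of the Pasch configuration was settled in \cite{lcgg,ggw}, and the case of the mitre was completed by Wolfe \cite{wolfe}. Configurations that occur in every large system are the starting point of the Ramsey theory of triple systems \cite{granath}.

There is one general sufficient condition for avoidability. Following approximate results in \cite{gklo,bohmanwarnke}, Kwan, Sah, Sawhney and Simkin \cite{ksss} proved the conjecture of Erd\H{o}s that there are Steiner triple systems of arbitrarily high girth. Their theorem implies that a finite set of configurations is avoidable if each member has $j$ triples on at most $j+2$ points for some $j\ge2$. Delcourt and Postle \cite{delcourtpostle} extended this to general designs.

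Sparser configurations are much less understood. Random constructions tend to contain them, and the known ways of avoiding them are largely algebraic. For example, F\"uredi and Ruszink\'o \cite{furediruszinko} conjectured that the $3\times3$ grid is avoidable, and it took an algebraic construction of Gishboliner and Shapira \cite{gishbolinershapira} to obtain grid-free partial systems of positive density. To our knowledge, no criterion is known that determines whether a given finite set of configurations is avoidable, or whether it is unavoidable.

Some neighboring problems are undecidable. The closest result we know is that of McKenzie \cite{mckenzie}, who showed that one cannot decide whether an identity has a nontrivial finite model. Other examples are the periodic tiling problem \cite{gurevich} and linear inequalities between graph homomorphism densities \cite{hataminorin}. In these problems the reduction is free to design its own operations, colors or inequalities. In the avoidance problem there is a single, totally symmetric operation, there are no colors or distinguished points, and we can only forbid.

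In this paper, we prove that avoidability and unavoidability of finite sets of configurations are undecidable. From a Turing machine we compute a set that is avoidable if the machine halts, and unavoidable otherwise. In the second case, every system whose order is at least an absolute constant contains a member of the set.

The main difficulty is that forbidding configurations does not obviously force a computation to be present anywhere. A system that avoids the set must also have all its subsystems avoid the set, so we cannot keep the computation in one corner of an otherwise ordinary system. We use a form of the Bose construction \cite{bose} over $\Fp$ that has one free sign for each pair of differences $\pm h$. Multiplication by $2$ and by $3$ turns the differences into tori, and we cover these tori with copies of a halting computation. Two Ramsey-type arguments show that the signs can be read starting from any large enough set of points, and that they cannot be misread.

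\subsection*{Notations}

Let $[a..b]$ denote the set of integers from $a$ to $b$. Elements of $\Z^{2}$ are called \emph{sites}, $\|\cdot\|$ is the maximum norm, $e_{1}=(1,0)$ and $e_{2}=(0,1)$. A function on $\Z^{2}$ is \emph{periodic} if it is invariant under translation by a subgroup of finite index. A \emph{progression} is an arithmetic progression with nonzero difference. The signs $\pm1$ are also regarded as the nonzero elements of $\Z_{3}$.

\section{Problem Formulation}

A \emph{configuration} consists of a finite set of \emph{points} and a collection of three-element sets of points, called \emph{blocks}, such that any two distinct points lie in at most one block. It is a \emph{Steiner triple system} (STS) if any two distinct points lie in exactly one block. Its \emph{order} is its number of points. An integer $v$ is \emph{admissible} if $v\equiv1,3\pmod 6$.

An STS $S$ \emph{contains} a configuration $C$ if there is an injective map from the points of $C$ to the points of $S$ that sends blocks to blocks. For a finite set $\cF$ of configurations, $S$ is \emph{$\cF$-free} if it contains no member of $\cF$. We call $\cF$ \emph{avoidable} if there is an $\cF$-free STS of every sufficiently large admissible order. We call $\cF$ \emph{unavoidable} if the orders of the $\cF$-free systems are bounded. These two properties exclude each other. Our main result is the following.

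\begin{thm}
\label{thm:main}There is an absolute constant $N$, and an algorithm that takes a Turing machine $M$ and outputs a finite set $\cF_{M}$ of configurations, with the following properties.
\begin{enumerate}
\item If $M$ halts on the empty input, then $\cF_{M}$ is avoidable.
\item Otherwise, every STS of order at least $N$ contains a member of $\cF_{M}$.
\end{enumerate}
In particular, it is undecidable whether a given finite set of configurations is avoidable, and it is undecidable whether it is unavoidable.
\end{thm}

Two related questions are easy. For a fixed order, the existence of an $\cF$-free system is settled by exhaustive search. The question whether a configuration occurs in \emph{some} STS always has a positive answer, by a theorem of Treash \cite{treash}.

Besides the theorems of Ramsey and van der Waerden \cite{grs} and the prime number theorem, the proof uses two known results.
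\begin{itemize}
\item (Berger \cite{berger}.) There is a finite set $\mathcal{W}$ of Wang tiles that tiles the plane, but has no periodic tiling.
\item (Chetwynd and Hilton \cite{chetwyndhilton}.) If a regular simple graph has an even number $w$ of vertices and degree at least $6w/7$, then its edges can be partitioned into perfect matchings.
\end{itemize}

\section{Signs, Frames and Tests}

This section proves Theorem \ref{thm:main}. Section \ref{subsec:tests} describes what can be expressed by forbidding configurations. Sections \ref{subsec:boards} and \ref{subsec:signs} turn $M$ into a local rule for signs on a torus. Sections \ref{subsec:host}--\ref{subsec:seed} construct the triple systems that store the signs, and do not depend on $M$. The parts are assembled in Section \ref{subsec:reduction}. Table \ref{tab:parts} lists them.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
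Object & Purpose & Definition\\
\hline\hline
Local test & Specifies the forbidden configurations & Section \ref{subsec:tests}\\
\hline
Board & Holds a halting computation & Section \ref{subsec:boards}\\
\hline
Sign pattern & Spreads boards over a torus & Section \ref{subsec:signs}\\
\hline
Host & Stores sign patterns in an STS & Section \ref{subsec:host}\\
\hline
Frame & Reads the signs & Section \ref{subsec:frames}\\
\hline
\end{tabular}
\smallskip
\caption{\label{tab:parts}The objects used in the reduction.}
\end{table}

\subsection{Local Tests\label{subsec:tests}}

For distinct points $y,y'$ of an STS, let $y\circ y'$ be the third point of their block, and let $y\circ y=y$. For a set $X$ of points, define
\[
X^{(0)}=X,\qquad X^{(j+1)}=\{y\circ y':\,y,y'\in X^{(j)}\}.
\]
A \emph{local test} consists of an arity $m\ge2$, a depth $r$, and a decidable, isomorphism-invariant property of configurations with $m$ labelled points. A tuple of $m$ distinct points of an STS, with underlying set $X$, \emph{passes} the test if the set $X^{(r)}$, with the blocks inside it and with the tuple as its labelled points, has the property. The STS passes the test if all such tuples do.

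\begin{lem}
\label{lem:test}Given a local test, we can compute a finite set $\cF$ of configurations such that an STS passes the test if and only if it is $\cF$-free.
\end{lem}

\begin{IEEEproof}
Call a configuration with $m$ labelled points a \emph{ball} if it has sets of points $X_{0}\subseteq\cdots\subseteq X_{r+1}$ as follows. The set $X_{0}$ consists of the labelled points, and $X_{r+1}$ consists of all points. For $j\le r$, every pair of distinct points of $X_{j}$ lies in a block, and $X_{j+1}$ is the union of these blocks. Since $|X_{j+1}|\le|X_{j}|^{2}$, we can list all balls up to isomorphism. Let $\cF$ consist of the balls in which $X_{r}$, with the blocks inside it, does not have the property. We then forget the labels.

If a tuple in $S$ fails the test, then $X^{(r+1)}$ with the blocks inside it is a member of $\cF$. Conversely, suppose that $\iota$ embeds a ball from $\cF$ into $S$, and let $X=\iota(X_{0})$. Induction gives $\iota(X_{j})=X^{(j)}$ for $j\le r+1$. Any two points of $X_{r}$ lie in a block of the ball, and $\iota$ is injective. So every block of $S$ inside $X^{(r)}$ is the image of a block inside $X_{r}$. Hence the image of the labelled tuple fails the test.
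\end{IEEEproof}

\subsection{Boards\label{subsec:boards}}

We may assume that $M$ has a one-way infinite tape, and that if it halts, it does so with its head on the first cell. We let a halted configuration repeat forever. The usual encoding of a run gives a finite alphabet $\Sigma$, symbols $\gamma_{0},\gamma_{1}\in\Sigma$, a subset $H\subseteq\Sigma$, and a map $\Phi:(\Sigma\cup\{\bot\})^{3}\to\Sigma$, all computable from $M$, with the following property. Define $g(x,y)$ for $x,y\ge0$ by
\begin{align*}
g(0,0)&=\gamma_{0},\qquad g(x,0)=\gamma_{1}\quad(x>0),\\
g(x,y+1)&=\Phi\big(g(x-1,y),\,g(x,y),\,g(x+1,y)\big),
\end{align*}
where $g(-1,y)=\bot$. If $M$ halts, then $g(0,y)\in H$ for all large $y$. Otherwise $g(0,y)\notin H$ for all $y$. (The symbol $g(x,y)$ records the content of cell $x$ at time $y$, together with the state if the head is there.)

Let $\Theta=\Sigma\times\mathcal{W}$. A \emph{board} is a map $\beta:\Z^{2}\to\Theta\cup\{\bot\}$. A site $z$ is \emph{active} if $\beta(z)\neq\bot$. Let $\gamma(z)$ be the first component of $\beta(z)$, with $\gamma(z)=\bot$ at inactive sites. A \emph{unit triangle} is a set of the form $\{z,z+e_{1},z+e_{2}\}$. The board is \emph{legal} if the following hold at every active site $(x,y)$.
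\begin{itemize}
\item[(L1)] No unit triangle containing $(x,y)$ has exactly two active sites.\footnote{This closure rule also appears as the filling rule of the triangle solitaire \cite{salo}.}
\item[(L2)] The Wang tile at $(x,y)$ matches the tiles at its active horizontal and vertical neighbors.
\item[(L3)] If $(x,y-1)$ is active, then $\gamma(x,y)=\Phi(\gamma(x-1,y-1),\gamma(x,y-1),\gamma(x+1,y-1))$. If $(x,y-1)$ is inactive, then $\gamma(x,y)=\gamma_{1}$ when $(x-1,y)$ is active, and $\gamma(x,y)=\gamma_{0}$ when it is not.
\item[(L4)] If $(x-1,y)$ and $(x,y+1)$ are both inactive, then $\gamma(x,y)\in H$.
\end{itemize}
These conditions only involve the $3\times3$ square centered at $(x,y)$. Write
\[
\Delta_{L}=\{(x,y)\in\Z^{2}:\,x,y\ge0,\ x+y\le L\}.
\]

\begin{lem}
\label{lem:board}If $M$ halts, then for every sufficiently large $L$ there is a legal board whose set of active sites is $\Delta_{L}$. If there is a periodic legal board with an active site, then $M$ halts.
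\end{lem}

\begin{IEEEproof}
For the first claim, pair $g$ with a tiling of the plane by $\mathcal{W}$, and restrict to $\Delta_{L}$. Conditions (L1)--(L3) hold by construction. Condition (L4) applies only at $(0,L)$, and holds when $L$ is large.

For the second claim, suppose first that an entire row is active. By (L1) all higher rows are active, and by periodicity all sites are. Then (L2) gives a periodic tiling by $\mathcal{W}$, which is impossible. So the horizontal runs of active sites have bounded length. Translate the board so that a longest run is $(0,0),\ldots,(L,0)$. By (L1), all of $\Delta_{L}$ is active.

If one site of a unit triangle is active, then the other two are both active or both inactive. Applying this along the three sides of $\Delta_{L}$ shows that each of the sets
\[
\{(x,-1):x\in[0..L+1]\},\quad\{(-1,y):y\in[0..L+1]\},\quad\{(x,L+1-x):x\in[0..L+1]\}
\]
is entirely active or entirely inactive. The first is inactive, since it would be a longer run. The second and third are inactive, since they contain $(-1,0)$ and $(L+1,0)$. Now (L3) gives $\gamma=g$ on $\Delta_{L}$ by induction on the row, and (L4) gives $g(0,L)\in H$. Hence $M$ halts.
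\end{IEEEproof}

\subsection{Sign Patterns\label{subsec:signs}}

We will have no control over the shape of our tori, so we need a rule that can be satisfied on every sufficiently wide torus when $M$ halts. To this end we place a copy of the computation near each point of a well-separated set. This idea was used for distributed algorithms on grids in \cite{brandt}, and a related undecidability result for continuous colorings appears in \cite{gjks}. We also need that no torus at all satisfies the rule when $M$ does not halt.

Identify $\Theta$ with $[1..n]$, and let $t=\max\{1000,2n+2\}$. A \emph{sign pattern} is a map $c:\Z^{2}\to\{\pm1\}$. Symbols are encoded by run lengths. For $s\in[1..n]$, we put $\dec(z)=s$ if
\[
c(z)\neq c(z+e_{1})=\cdots=c(z+se_{1})\neq c(z+(s+1)e_{1}),
\]
and we put $\dec(z)=\bot$ if there is no such $s$. The pattern is \emph{valid} if the following hold for every site $z$.
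\begin{itemize}
\item[(V1)] If $\dec(z)\neq\bot$, then the board $u\mapsto\dec(z+tu)$ satisfies (L1)--(L4) at the origin.
\item[(V2)] There is a site $z'\in z+[0..t-1]^{2}$ with $\dec(z')\neq\bot$.
\end{itemize}
These conditions depend only on the values of $c$ on $z+[-t..2t]^{2}$, and are unchanged when $c$ is replaced by $-c$. Let $k=3t$. We can therefore compute a set $\cA\subseteq\{\pm1\}^{[0..k]^{2}}$, with $\cA=-\cA$, such that $c$ is valid if and only if
\begin{equation}
(c(z+u))_{u\in[0..k]^{2}}\in\cA\quad\text{for all }z\in\Z^{2}.\label{eq:window}
\end{equation}

\begin{lem}
\label{lem:pattern}If there is a periodic valid sign pattern, then $M$ halts. If $M$ halts, then there is a number $\rho$ with the following property: for every subgroup $\Lambda\le\Z^{2}$ of finite index that has no nonzero element of norm at most $15\rho$, there is a $\Lambda$-invariant valid sign pattern.
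\end{lem}

\begin{IEEEproof}
Given a periodic valid pattern, use (V2) to find $z$ with $\dec(z)\neq\bot$. The board $u\mapsto\dec(z+tu)$ is periodic and has an active site, and it is legal by (V1). So $M$ halts by Lemma \ref{lem:board}.

Now suppose that $M$ halts. Choose a positive multiple $\rho$ of $t$ such that there is a legal board $\beta$ with active set $\Delta_{L}$, where $L=8\rho/t$. Let $\Lambda$ be as in the statement. Let $Q\subseteq\Z^{2}$ be maximal among the $\Lambda$-invariant sets whose distinct elements are at distance greater than $\rho$. Every site is within distance $\rho$ of $Q$, since otherwise its orbit could be added.

For $q\in Q$, put
\[
o(q)=q-(2\rho,2\rho)+j(q)e_{2},\qquad j(q)\in[0..t-1].
\]
We choose $j$ to be $\Lambda$-invariant, and such that the second coordinates of $o(q)$ and $o(q')$ differ modulo $t$ whenever $0<\|q-q'\|\le15\rho$. This can be done greedily, one orbit at a time. Indeed, the sites within distance $15\rho$ of $q$ are covered by $31^{2}$ squares of $\rho\times\rho$ sites. So they include at most $961<t$ elements of $Q$, and none of these other than $q$ is in the orbit of $q$.

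Define the \emph{patch} $P(q)=o(q)+t\Delta_{L}$. It lies within distance $7\rho$ of $q$. Since $t\le\rho$, the choice of $j$ gives the following.
\begin{itemize}
\item[($*$)] If $z\in P(q)$ and $z'\in P(q')$ satisfy $\|z-z'\|\le t$, and their second coordinates are congruent modulo $t$, then $q=q'$.
\end{itemize}
In particular, the patches are disjoint, and distinct patch sites in the same row are at distance at least $t$.

For each patch site $z=o(q)+tu$, set $c=-1$ at $z+e_{1},\ldots,z+\beta(u)e_{1}$. Set $c=1$ everywhere else. This pattern is $\Lambda$-invariant. In each row, the runs of $-1$ are separated by at least $t-n>n$ sites. Hence $\dec(o(q)+tu)=\beta(u)$ for $u\in\Delta_{L}$, and $\dec=\bot$ outside the patches. By ($*$), the array tested in (V1) at a patch site is a $3\times3$ square of $\beta$. So (V1) holds.

To check (V2), take a site $z$, and take $q\in Q$ with $\|z-q\|\le\rho$. The square $z+[0..t-1]^{2}$ contains a site $z'\in o(q)+t\Z^{2}$. Both coordinates of $z'-o(q)$ lie in $[0..4\rho]$. Since $tL=8\rho$, we have $z'\in P(q)$.
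\end{IEEEproof}

For a prime $p>3$, a \emph{signing} is a map $\sigma:\Fp^{*}\to\{\pm1\}$ with $\sigma(-h)=\sigma(h)$.

\begin{lem}
\label{lem:signing}If $M$ halts, then for every sufficiently large prime $p$ there is a signing $\sigma$ such that
\begin{equation}
(\sigma(2^{i}3^{j}h))_{(i,j)\in[0..k]^{2}}\in\cA\quad\text{for all }h\in\Fp^{*}.\label{eq:signing}
\end{equation}
\end{lem}

\begin{IEEEproof}
Let $\Lambda$ be the kernel of the homomorphism $\Z^{2}\to\Fp^{*}/\{\pm1\}$ given by $(i,j)\mapsto2^{i}3^{j}$. For fixed $(i,j)\neq(0,0)$, the congruence $2^{i}3^{j}\equiv\pm1\pmod p$ holds for only finitely many primes. So for large $p$, Lemma \ref{lem:pattern} gives a $\Lambda$-invariant valid pattern $c$. Choose a representative $h_{0}$ of each coset of the image of the homomorphism, and put $\sigma(\pm2^{i}3^{j}h_{0})=c(i,j)$. This is well defined, and \eqref{eq:signing} follows from \eqref{eq:window}.
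\end{IEEEproof}

\subsection{Signed Bose Systems and Hosts\label{subsec:host}}

Given a signing $\sigma$, let $B(p,\sigma)$ have the point set $U=\Fp\times\Z_{3}$. We call $x$ the \emph{position} and $i$ the \emph{level} of the point $(x,i)$. The blocks are the \emph{columns} $\{x\}\times\Z_{3}$ and the triples
\begin{equation}
\{(x-h,i),\ (x+h,i),\ (x,i+\sigma(h))\},\qquad x\in\Fp,\ h\in\Fp^{*},\ i\in\Z_{3}.\label{eq:bose}
\end{equation}
For $\sigma\equiv1$ this is the construction of Bose \cite{bose}. Two points with the same position lie only in their column. Two points with positions $x\neq y$ lie in exactly one triple \eqref{eq:bose}, whose third point is
\[
(x,i)\circ(y,j)=\begin{cases}
\big(\frac{x+y}{2},\ i+\sigma(\frac{y-x}{2})\big) & \text{if }j=i,\\
(2y-x,\ i) & \text{if }j=i+\sigma(y-x),\\
(2x-y,\ j) & \text{if }j=i-\sigma(y-x).
\end{cases}
\]
So $B(p,\sigma)$ is an STS of order $3p$. We will use two facts repeatedly. First, the product of two distinct points on one level lies at the midpoint of their positions, and on a different level. Second, adding a constant to all levels is an automorphism.

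To reach all large admissible orders, we enlarge this system. A \emph{host} for $(p,\sigma)$ is an STS on a point set $U\sqcup W$ that includes all blocks of $B(p,\sigma)$, together with a partition of $W$ into four classes, such that $y\circ y'\in U$ whenever $y,y'$ are distinct points of the same class. The \emph{color} of a point of a host is its level if it is in $U$, and its class if it is in $W$. There are seven colors, and
\begin{equation}
\text{the product of two distinct points of the same color lies in }U.\label{eq:color}
\end{equation}
The next proof follows the usual method of embedding a triple system by difference triples and perfect matchings \cite{doyenwilson,sternlenz}. We choose the differences so as to obtain the four classes.

\begin{lem}
\label{lem:host}For every sufficiently large admissible $v$, there is a prime $p\ge v/7$ such that every signing $\sigma$ of $\Fp^{*}$ has a host of order $v$.
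\end{lem}

\begin{IEEEproof}
By the prime number theorem, there is a prime $p$ such that $e:=v-6p-1$ satisfies $0\le e\le v/100$. Then $p\ge v/7$ for large $v$. Let $w=v-3p$ and $W=\Z_{w}$. The number $w$ is even, and $w\ge v/2$. If $v\equiv1\pmod 6$, then $e\equiv0\pmod 6$. If $v\equiv3\pmod 6$, then $e\equiv2\pmod 6$ and $3\mid w$.

Let $m=\lfloor e/6\rfloor$ and $a=\lfloor w/3\rfloor+1$. Take as blocks all translates in $W$ of
\[
\{0,\ a+j,\ 2a+m+2j\},\qquad j\in[1..m].
\]
The cyclic distances in the $j$-th triple are $a+j$, $a+m+j$ and $w-2a-m-2j$. The distances of the first two kinds are distinct and greater than $w/3$. Those of the third kind are distinct and less than $w/3$. All are within $3m+2\le w/100+2$ of $w/3$, and so lie strictly between $w/4$ and $w/2$ for large $v$. If $e\equiv2\pmod 6$, also take the cosets of $\{0,w/3,2w/3\}$ as blocks. No pair is covered twice, and the covered pairs form an $e$-regular graph on $W$.

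The complement of this graph is regular of degree $w-1-e=3p$, which is at least $6w/7$ for large $v$. By the theorem of Chetwynd and Hilton, it splits into $3p$ perfect matchings. Index them by the points $z\in U$, and take the block $\{y,y',z\}$ for each edge $\{y,y'\}$ of the matching indexed by $z$. Together with the blocks of $B(p,\sigma)$, this gives an STS of order $v$.

Put $y\in[0..w-1]$ in the class $\lfloor4y/w\rfloor$. Two points of one class are at distance less than $w/4$. So they form an edge of one of the matchings, and their product is in $U$.
\end{IEEEproof}

\subsection{Frames\label{subsec:frames}}

Let $S$ be any STS, and let $R\ge1$. An \emph{$R$-frame} in $S$ is an injective map $\varphi$ from $[-R..R]\times\Z_{3}$ to the points of $S$ with two properties. First, $\varphi(\{x\}\times\Z_{3})$ is a block for every $x$. Second, there is a map $\tau:[1..R]\to\{\pm1\}$ such that
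\begin{equation}
\{\varphi(x-d,i),\ \varphi(x+d,i),\ \varphi(x,i+\tau(d))\}\label{eq:frame}
\end{equation}
is a block whenever $d\ge1$, $x\pm d\in[-R..R]$ and $i\in\Z_{3}$. Taking $x=0$ shows that $\tau$ is determined by $\varphi$, so we write $\tau=\tau_{\varphi}$. Taking $d=1$ gives
\begin{equation}
\varphi(x\pm1,i)=\varphi(x\mp1,i)\circ\varphi(x,i+\tau(1)).\label{eq:recursion}
\end{equation}
Hence, for $R'\ge R$, an $R$-frame with image $X$ has at most one extension to an $R'$-frame, and the image of this extension lies in $X^{(R')}$.

In a host for $(p,\sigma)$ with $p>2R$, each map
\begin{equation}
\varphi(x,i)=(a+xh,\ \eta i+b),\qquad a\in\Fp,\ h\in\Fp^{*},\ \eta=\pm1,\ b\in\Z_{3},\label{eq:standard}
\end{equation}
is an $R$-frame, with
\begin{equation}
\tau_{\varphi}(d)=\eta\,\sigma(dh).\label{eq:read}
\end{equation}
We call these frames \emph{standard}. A standard frame reads the signs of the multiples of $h$, up to a common factor. We now show that a host has no other long frames.

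By van der Waerden's theorem, there is a constant $K\ge3$ such that every coloring of a $K$-term progression with $7^{3}$ colors has a monochromatic three-term progression. Let $R_{0}=9K^{4}$.

\begin{lem}
\label{lem:rigid}If $p>2R_{0}$, then every $R_{0}$-frame in a host for $(p,\sigma)$ is standard.
\end{lem}

\begin{IEEEproof}
Let $\varphi$ be an $R_{0}$-frame, $\tau=\tau_{\varphi}$ and $I=[-R_{0}..R_{0}]$. For $\eta=\pm1$, let $I_{\eta}$ be the set of $x\in I$ for which there are $f(x)\in\Fp$ and $b(x)\in\Z_{3}$ with
\[
\varphi(x,i)=(f(x),\ \eta i+b(x))\quad\text{for all }i\in\Z_{3}.
\]
Every permutation of $\Z_{3}$ is affine. So $x\in I_{1}\cup I_{-1}$ exactly when $\varphi(\{x\}\times\Z_{3})$ is a column.

\emph{Step 1: every $K$-term progression in $I$ meets $I_{1}\cup I_{-1}$.} Color $x$ by the triple of colors of $\varphi(x,0),\varphi(x,1),\varphi(x,2)$. The progression contains $x-d,x,x+d$ with the same triple. By \eqref{eq:color} and \eqref{eq:frame}, we have $\varphi(x,i+\tau(d))\in U$ for all $i$. So the common triple consists of levels $\ell_{0},\ell_{1},\ell_{2}$. The product of two distinct points on one level is on another level, so $\ell_{i+\tau(d)}\neq\ell_{i}$ for all $i$. Thus the block $\varphi(\{x\}\times\Z_{3})$ has three different levels, and it must be a column.

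\emph{Step 2: if two terms of a three-term progression in $I$ are in $I_{\eta}$, then so is the third.} Consider the blocks \eqref{eq:frame} of this progression. Replacing $i$ by $i+1$ adds $\eta$ to the levels of two of the points, and keeps their positions. This shift is an automorphism of $B(p,\sigma)$, so the same happens to the third point.

Suppose that $|I_{\eta}|\ge2$, and let $\delta_{\eta}$ be the least distance between two of its elements. Repeated reflection of such a pair, together with the minimality of $\delta_{\eta}$, shows that $I_{\eta}$ is the intersection of $I$ with a residue class modulo $\delta_{\eta}$. Also $\delta_{\eta}\neq2$, since otherwise the midpoint of the pair would be in $I_{\eta}$.

\emph{Step 3: one of $I_{1},I_{-1}$ equals $I$.} Suppose not. By Step 1, any $3K$ consecutive elements of $I$ include three elements of $I_{1}\cup I_{-1}$. Two of them are in the same set $I_{\eta}$, so $3\le\delta_{\eta}<3K$. Take $2K$ consecutive terms in $I$ of a residue class modulo $\delta_{\eta}$ that misses $I_{\eta}$. By Step 1, two of them are in $I_{-\eta}$, so $3\le\delta_{-\eta}<6K^{2}$. The two residue classes cover at most two thirds of the residues modulo $\delta_{1}\delta_{-1}$, and $\delta_{1}\delta_{-1}<18K^{3}$. Since $|I|>18K^{4}$, an uncovered residue gives a $K$-term progression in $I$ that contradicts Step 1.

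\emph{Step 4: the positions are in the right order.} We now have $I=I_{\eta}$, and $f$ is injective because $\varphi$ is. Every block \eqref{eq:frame} is therefore of the form \eqref{eq:bose}. So $f$ sends each three-term progression to a three-term progression, possibly in a different order.

Consider the graph on $\Fp^{*}$ with \emph{rungs} $\{y,-y\}$ and \emph{rails} $\{y,2y\}$ as its edges. Since $p>17$, we have $2^{j}\neq\pm1$ for $j\in[1..4]$. So a closed walk of length four has equally many doubling and halving steps, and an even number of rungs. It follows that every four-cycle has the form $(y,2y,-2y,-y)$. In particular, a rail lies in only one four-cycle, and the edge opposite a rung in a four-cycle is a rung.

Fix $x\in\{0,1\}$, and let $\psi(y)=f(x+y)-f(x)$ for $y\in\{\pm1,\pm2,\pm4\}$. If $y'=-y$ or $y'=2y$, then $\{0,y,y'\}$ is a progression. So is $\{0,\psi(y),\psi(y')\}$, which means that $\psi(y)$ and $\psi(y')$ are adjacent. Hence the injective map $\psi$ sends $(1,2,-2,-1)$ and $(2,4,-4,-2)$ to two different four-cycles. Their common edge $\{\psi(2),\psi(-2)\}$ must be a rung, and so $\{\psi(1),\psi(-1)\}$ is a rung. This says that $f(x-1)+f(x+1)=2f(x)$. Thus $f(x)=a+xh$ for $x\in[-1..2]$, for some $a\in\Fp$ and $h\in\Fp^{*}$.

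\emph{Step 5: the levels agree.} Since $p>3$, a three-term progression in $\Fp$ has a unique middle term. Comparing \eqref{eq:frame} with \eqref{eq:bose} for $d=1$ and $x\in\{0,1\}$ gives
\[
b(x-1)=b(x+1),\qquad b(x)+\eta\tau(1)=b(x-1)+\sigma(h).
\]
So $b(0)-b(1)=\sigma(h)-\eta\tau(1)=b(1)-b(0)$ in $\Z_{3}$. This forces $b(-1)=b(0)=b(1)$ and $\tau(1)=\eta\sigma(h)$. Hence $\varphi$ agrees with a standard frame on $[-1..1]\times\Z_{3}$, and by \eqref{eq:recursion} it agrees with that frame everywhere.
\end{IEEEproof}

\subsection{Finding a Frame\label{subsec:seed}}

The next lemma is what allows forbidden configurations to force the existence of a frame.

\begin{lem}
\label{lem:seed}There is an absolute constant $N$ with the following property. If $p>2R_{0}$ and $X$ is a set of $N$ points in a host for $(p,\sigma)$, then $X^{(N)}$ contains the image of an $R_{0}$-frame.
\end{lem}

\begin{IEEEproof}
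We show that for large $N$, the set $X^{(7)}$ contains two different columns. If their positions are $a$ and $a+h$, then \eqref{eq:recursion} generates the frame $(x,i)\mapsto(a+xh,i)$ in at most $R_{0}$ further steps. So it then suffices to take $N\ge R_{0}+7$.

At least $N/7$ points of $X$ have the same color. If they are in $W$, multiply one of them by each of the others. By \eqref{eq:color}, this gives at least $N/7-1$ distinct points of $U$. In either case, $X^{(1)}$ has at least $(N/7-1)/3$ points of $U$ on one level. From these, greedily select a sequence in which no position is a combination of the earlier positions with coefficients in $\{0,\pm1\}$. After $j$ selections at most $3^{j}$ positions are excluded. So the length of the sequence tends to infinity with $N$, uniformly in the host. No nontrivial $\{0,\pm1\}$-combination of its positions is zero.

Define expressions $T_{m}$ in $m$ variables by
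\begin{align*}
T_{2}(y_{1},y_{2}) & =y_{1}\circ y_{2},\\
T_{4}(y_{1},\ldots,y_{4}) & =T_{2}(y_{1},y_{2})\circ T_{2}(y_{3},y_{4}),\\
T_{5}(y_{1},\ldots,y_{5}) & =T_{4}(y_{1},y_{3},y_{4},y_{5})\circ T_{4}(y_{2},y_{3},y_{4},y_{5}),\\
T_{6}(y_{1},\ldots,y_{6}) & =T_{5}(y_{1},y_{2},y_{3},y_{5},y_{6})\circ T_{5}(y_{1},y_{2},y_{4},y_{5},y_{6}),\\
T_{7}(y_{1},\ldots,y_{7}) & =T_{6}(y_{1},\ldots,y_{4},y_{5},y_{7})\circ T_{6}(y_{1},\ldots,y_{4},y_{6},y_{7}).
\end{align*}
For large $N$, Ramsey's theorem gives a subsequence $y_{1},\ldots,y_{8}$ on which each $T_{m}$ has a constant level $\ell_{m}$, whenever its arguments are taken in increasing order. Let $x_{1},\ldots,x_{8}$ be the positions of these points. For such arguments, every product above has both factors on the same level. So its position is the midpoint of theirs, which is also true if the factors coincide. It follows that for $j\in[0..3]$, the position of $T_{4+j}$ is the combination of the positions of its arguments with coefficient $1/8$ on the first $2j$ arguments and $1/4$ on the others.

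There are only three levels, so $\ell_{4+j}=\ell_{4+j'}$ for some $0\le j<j'\le3$. For $m\in[0..3]$, let $A_{m}$ be the value of $T_{4+m}$ at
\[
y_{1},\ldots,y_{2m},\quad y_{2i-1}\ (m<i\le3),\quad y_{7}.
\]
Let $A'$ be defined like $A_{j}$, but with $y_{2i}$ in place of $y_{2i-1}$ for $j<i\le j'$. The points $A_{j}$ and $A'$ are both on level $\ell_{4+j}$. Their positions differ by
\[
\frac{1}{4}\sum_{j<i\le j'}(x_{2i}-x_{2i-1})\neq0,
\]
and the midpoint of their positions is the position of $A_{j'}$. So $A_{j}\circ A'$ has the same position as $A_{j'}$, while its level differs from $\ell_{4+j}=\ell_{4+j'}$. These two points and their product form a column, which lies in $X^{(7)}$. Using $y_{8}$ in place of $y_{7}$ gives another column, whose position differs from the first by $(x_{8}-x_{7})/4\neq0$.
\end{IEEEproof}

\subsection{The Two Tests and Undecidability\label{subsec:reduction}}

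We now prove Theorem \ref{thm:main}, with $N$ as in Lemma \ref{lem:seed}. Given $M$, compute $k$ and $\cA$ as in Section \ref{subsec:signs}, and let $R_{1}=6^{k}R_{0}$. We impose two conditions on an STS.
\begin{enumerate}
\item \textbf{Seed test.} For every set $X$ of $N$ points, $X^{(N)}$ contains the image of an $R_{0}$-frame.
\item \textbf{Extension test.} Every $R_{0}$-frame $\varphi$ extends to an $R_{1}$-frame $\hat{\varphi}$ with
\begin{equation}
(\tau_{\hat{\varphi}}(2^{i}3^{j}))_{(i,j)\in[0..k]^{2}}\in\cA.\label{eq:extension}
\end{equation}
\end{enumerate}
The first is a local test of arity $N$ and depth $N$. By the remark after \eqref{eq:recursion}, the second is a local test of arity $3(2R_{0}+1)$ and depth $R_{1}$. Let $\cF_{M}$ be the union of the two sets given by Lemma \ref{lem:test}. It is computable from $M$, since $N$ and $R_{0}$ are constants.

Suppose that $M$ halts, and let $v$ be a sufficiently large admissible integer. The prime $p$ of Lemma \ref{lem:host} then exceeds $2R_{1}$, and by Lemma \ref{lem:signing} it has a signing $\sigma$ that satisfies \eqref{eq:signing}. Let $S$ be a host of order $v$ for $(p,\sigma)$. It passes the seed test by Lemma \ref{lem:seed}. By Lemma \ref{lem:rigid}, every $R_{0}$-frame in $S$ has the form \eqref{eq:standard}, and the same formula extends it to an $R_{1}$-frame. This extension satisfies \eqref{eq:extension} by \eqref{eq:read}, \eqref{eq:signing} and $\cA=-\cA$. So $S$ is $\cF_{M}$-free. This proves the first part of the theorem.

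For the second part, let $S$ be any $\cF_{M}$-free STS of order at least $N$. We show that $M$ halts. Let $\mathcal{X}$ be the set of $R_{0}$-frames in $S$. It is finite, and it is nonempty by the seed test. For a positive divisor $a$ of $6^{k}$, define $D_{a}:\mathcal{X}\to\mathcal{X}$ by
\[
(D_{a}\varphi)(x,i)=\hat{\varphi}(ax,i).
\]
By \eqref{eq:frame}, $D_{a}\varphi$ is indeed a frame, and
\begin{equation}
\tau_{D_{a}\varphi}(1)=\tau_{\hat{\varphi}}(a).\label{eq:dilate}
\end{equation}
Suppose that $ab$ divides $6^{k}$. The map $(x,i)\mapsto\hat{\varphi}(bx,i)$ is an $(R_{1}/b)$-frame that extends $D_{b}\varphi$. By uniqueness of extensions, it is a restriction of $\widehat{D_{b}\varphi}$. Since $aR_{0}\le R_{1}/b$, this gives $D_{a}D_{b}=D_{ab}$. In particular, $D_{2}D_{3}=D_{6}=D_{3}D_{2}$, and $D_{2}^{i}D_{3}^{j}=D_{2^{i}3^{j}}$ for $i,j\in[0..k]$.

The decreasing sequence of sets $D_{6}^{m}(\mathcal{X})$ stabilizes at a nonempty set $\mathcal{Y}$, on which $D_{6}$ is a bijection. The maps $D_{2}$ and $D_{3}$ commute with $D_{6}$, so they send $\mathcal{Y}$ into itself. Their composition is $D_{6}$, so both are permutations of $\mathcal{Y}$. Fix $\varphi\in\mathcal{Y}$, and define
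\[
c(i,j)=\tau_{D_{2}^{i}D_{3}^{j}\varphi}(1),\qquad(i,j)\in\Z^{2}.
\]
This sign pattern is periodic because $\mathcal{Y}$ is finite. Applying \eqref{eq:dilate} and \eqref{eq:extension} to each frame $D_{2}^{i}D_{3}^{j}\varphi$ shows that $c$ satisfies \eqref{eq:window}. So $c$ is valid, and $M$ halts by Lemma \ref{lem:pattern}.

We have shown that $\cF_{M}$ is avoidable exactly when $M$ halts, and unavoidable exactly when it does not. Since the halting problem is undecidable, Theorem \ref{thm:main} follows.

\section{Thresholds and Provability}

A theorem stating that a set is avoidable usually comes with an order beyond which its construction works. No such bound can be given in general.

\begin{cor}
There is no computable function $b$ such that, for every avoidable finite set $\cF$, some $\cF$-free STS has order between $N$ and $b(\cF)$.
\end{cor}

\begin{IEEEproof}
Otherwise we could search all orders in $[N..b(\cF_{M})]$ for an $\cF_{M}$-free system. By Theorem \ref{thm:main}, the search would succeed exactly when $M$ halts.
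\end{IEEEproof}

\begin{cor}
If ZFC is consistent, then there is an unavoidable finite set of configurations whose unavoidability cannot be proved in ZFC.
\end{cor}

\begin{IEEEproof}
Let $M$ search for a contradiction in ZFC. If ZFC is consistent, then $\cF_{M}$ is unavoidable. The proof of Theorem \ref{thm:main} can be carried out in ZFC. So a proof in ZFC that $\cF_{M}$ is unavoidable would give a proof in ZFC of its own consistency, contrary to G\"odel's second incompleteness theorem.
\end{IEEEproof}

\section{Future Work}

The number of configurations in $\cF_{M}$ grows with $M$, since Lemma \ref{lem:test} lists every way in which a test can fail. Our result therefore leaves open the case of one forbidden configuration.

\begin{conjecture}
It is undecidable whether a single given configuration is avoidable.
\end{conjecture}

The members of $\cF_{M}$ cannot simply be merged. A system that contains one of them need not contain their union.

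Another direction is to change the block size. Sections \ref{subsec:boards} and \ref{subsec:signs} do not depend on it, but Sections \ref{subsec:host}--\ref{subsec:seed} rely on the form of the Bose construction.

\begin{conjecture}
For every fixed $q\ge4$, avoidability and unavoidability of finite sets of configurations are undecidable for Steiner systems $S(2,q,v)$.
\end{conjecture}

\end{document}
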